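# A short proof of Sokolov's residual criteria for generalized Baumslag–Solitar groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sokolov determined when a generalized Baumslag–Solitar group is residually a $\mathcal C$-group, for any root class $\mathcal C$ of periodic groups. We give a short proof from textbook facts about trees and free groups. It uses no earlier result on the subgroups or residual properties of Baumslag–Solitar groups, ordinary or generalized. The same lemmas prove the three other principal theorems of Sokolov's paper, including the criterion for residual nilpotence.

## 1. Introduction

Let $\Gamma$ be a finite connected graph with oriented edges and a maximal subtree $\Gamma_0$. Give each edge $e\colon v\to w$ two non-zero integer *labels* $m_e,n_e$. The associated *generalized Baumslag–Solitar (GBS) group* is

$$G=\big\langle\, a_v,\ t_e \ \big|\ t_e^{-1}a_v^{m_e}t_e=a_w^{n_e}\ \ (e\colon v\to w),\quad t_e=1\ \ (e\in\Gamma_0)\,\big\rangle .$$

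The graph is *reduced* if labels $\pm1$ occur only on loops. Collapsing edges gives every GBS group a reduced graph.

An element is *elliptic* if it is conjugate to a power of some $a_v$. Given $g\in G$ and an elliptic $a\ne1$, there are non-zero integers $i,j$ with $g^{-1}a^ig=a^j$. The *modular homomorphism* $\Delta\colon G\to\mathbb Q^*$ is defined by $\Delta(g)=j/i$. We call $G$ *unimodular* if $\Delta(G)\subseteq\{\pm1\}$.

For a set $\rho$ of primes, a *$\rho$-number* is an integer whose prime divisors lie in $\rho$. A *$\rho$-group* is a periodic group whose element orders are $\rho$-numbers.

**Theorem A.** *Let $G$ be non-solvable, let $\Gamma$ be reduced, and let $\rho$ be a non-empty set of primes. The following are equivalent.*

- (a) *$G$ is residually a $\rho$-group.*
- (b) *$G$ is residually a finite solvable $\rho$-group.*
- (c) *$G$ is unimodular, all labels are $\rho$-numbers, and $2\in\rho$ if $-1\in\Delta(G)$.*

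A *root class* is a class $\mathcal C$ of groups that contains a non-trivial group and is closed under subgroups, extensions, and Cartesian powers $X^Y$ with $X,Y\in\mathcal C$. Suppose that $\mathcal C$ consists of periodic groups, and let $\rho$ be the set of primes dividing orders of elements of its members. Then $\mathcal C$ consists of $\rho$-groups. It contains $\mathbb Z/p$ for each $p\in\rho$, hence all finite solvable $\rho$-groups. By Theorem A, **$G$ is residually a $\mathcal C$-group if and only if (c) holds**. This is Sokolov's main theorem [S, Theorem 3], with all three of its cases.

### Previous work

Residual finiteness of the groups $\mathrm{BS}(m,n)$ was settled by Meskin [M], and their residuality with respect to periodic root classes by Tumanova [T]. Levitt [L, Corollary 7.7] proved that a GBS group is residually finite exactly when it is solvable or unimodular. His proof finds a non-residually-finite Baumslag–Solitar subgroup in every other GBS group.

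Lopez de Gamiz Zearra and Shepherd [LS] extended Levitt's criterion to higher rank, using immersions and coverings of graphs of groups. Wang [W] gave a self-contained proof of the criterion. These results concern residual finiteness, with no restriction on the primes.

Sokolov's theorem generalizes Levitt's criterion and a result of Dudkin [D]. His is the only proof of the full theorem that I know.

### What is new

The contribution is the proof. We write down a common power $z$ of the $a_v$ and observe that it generates a normal subgroup in *every* periodic quotient. In a residually periodic group this makes $z$ centralize $G'$. All conjugates of $z$ then fix a common line in the Bass–Serre tree, so $\langle z\rangle$ is normal in $G$ itself.

The table shows what is replaced.

| Task | In [S] | Here |
|---|---|---|
| Unimodularity | Levitt's embedding results, Tumanova's classification, and a finite-exponent theorem | Lemmas 1 and 2 |
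| Loop labels and the prime 2 | Tumanova's and Levitt's results again | Lemma 3 and the remark (R) |
| Controlling indices | Two inductions on trees (Propositions 4.3, 4.4) | Formula (1) |
| Residual nilpotence allows only one prime in the labels | A theorem of Kuvaev, graph modifications, and normal forms (Proposition 7.1) | Commuting elements of a free group have a common power |
| Elements conjugate to their inverses | A case analysis with normal forms | Lemma 1 again |

As a small by-product, condition (a) requires no bound on exponents.

Several ingredients are borrowed, and all of these are proved below. The representation $\varphi$, the commutator $c_p$ and the character $\chi$ are versions of constructions in [S, Propositions 5.1, 3.4, 6.2]. The sufficiency proof follows Sokolov's strategy. Freeness of $G''$ goes back to Kropholler [K]. Comparing orders of conjugate elements in finite quotients is a classical device for $\mathrm{BS}(m,n)$. I have not compared Lemma 2 with the details of [W], and claim no priority for the special case of residual finiteness.

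## 2. Standard facts

The proof of Theorem A uses only the following. For (F1)–(F3), see [Se, Chapter I, §§3, 5, 6.4].

**(F1)** $G$ acts without inversions on its Bass–Serre tree $T$. The vertex stabilizers are the conjugates of the infinite cyclic groups $\langle a_v\rangle$. The stabilizers of the edges lying over $e\colon v\to w$ are the conjugates of $\langle a_v^{m_e}\rangle$. Each has index $|m_e|$ and $|n_e|$ in the stabilizers of the two ends of its edge.

**(F2)** A group acting on a tree without inversions and with trivial vertex stabilizers is free.

**(F3)** A non-elliptic element $h$ has an *axis*, a line contained in every non-empty $\langle h\rangle$-invariant subtree of $T$.

**(F4)** Free groups are residually finite $p$-groups, for every prime $p$.

**(F5)** (Gruenberg [G].) Let $\mathcal C$ be a root class and $N\trianglelefteq H$. If $H/N\in\mathcal C$ and $N$ is residually $\mathcal C$, then $H$ is residually $\mathcal C$.

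To see (F5), let $M\trianglelefteq N$ with $N/M\in\mathcal C$, and let $M_0$ be the intersection of the $H$-conjugates of $M$. Then $N/M_0$ embeds in $(N/M)^{H/N}$, so $H/M_0\in\mathcal C$.

We say that an element of $G$ *dies in* a group $P$ if every homomorphism $G\to P$ kills it.

**(R)** If $p$ is prime and $x^p$ commutes with $y$, then $[x,y]$ dies in every periodic group with no element of order $p$. Indeed, in such a group the image of $x$ is a power of the image of $x^p$.

## 3. Proof of Theorem A

In §§3.1 and 3.2, $G$ is any GBS group.

### 3.1. The element $z$ and the free subgroup $F$

Let $L$ be the absolute value of the product of all labels. Fix a vertex $v_0$ and put $z=a_{v_0}^{L^2}$.

Suppose the path in $\Gamma_0$ from $v_0$ to $v$ has label pairs $(m_1,n_1),\dots,(m_r,n_r)$, read in the direction of travel. Both $m_1\cdots m_r$ and $n_1\cdots n_r$ divide $L$. Applying the relations along the path gives

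$$z=a_v^{k_v},\qquad k_v=L^2\,\frac{n_1\cdots n_r}{m_1\cdots m_r},\qquad L\mid k_v\mid L^3. \tag{1}$$

For every edge $e\colon v\to w$ we have $m_e\mid k_v$, so

$$t_e^{-1}zt_e=a_w^{\delta_ek_w},\qquad\text{where }\ \delta_e=\frac{n_ek_v}{m_ek_w}. \tag{2}$$

Note that $\delta_e=1$ for $e\in\Gamma_0$.

Write $U(s)=\begin{pmatrix}1&s\\0&1\end{pmatrix}$. Every invertible matrix $M=\begin{pmatrix}1&*\\0&\delta\end{pmatrix}$ satisfies $M^{-1}U(s)M=U(\delta s)$. Since $\delta_em_e/k_v=n_e/k_w$, the assignment

$$\varphi(a_v)=U(L^3/k_v),\qquad \varphi(t_e)=\begin{pmatrix}1&0\\0&\delta_e\end{pmatrix}$$

defines a homomorphism $\varphi\colon G\to\mathrm{GL}_2(\mathbb Q)$ with metabelian image.

It sends each elliptic $a\neq1$ to some $U(s)$ with $s\ne0$. Applying $\varphi$ to $g^{-1}a^ig=a^j$ shows that the lower right entry of $\varphi(g)$ is $\Delta(g)$. In particular, $\Delta(t_e)=\delta_e$.

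Put $F=\ker\varphi$. Then:

> $F$ contains no non-trivial elliptic element, so it is free by (F2). It contains $G''$ and the commutator of any two elliptic elements.

For a loop, $\delta_e=n_e/m_e$. Hence:

> $(*)$ If $\Gamma$ is reduced and $G$ is unimodular, then on each edge either both labels are $\pm1$ or neither is.

### 3.2. Three lemmas

**Lemma 1.** *Let $y$ be elliptic and $1\ne h\in F$. If every conjugate of $y$ commutes with $h$, then $\langle y\rangle$ is normal in $G$.*

*Proof.* The fixed subtree of each conjugate of $y$ is non-empty and $\langle h\rangle$-invariant, so it contains the axis of $h$. The normal closure of $y$ therefore fixes a vertex, and so is cyclic. Every subgroup of a cyclic normal subgroup is normal. ∎

**Lemma 2.** *If $G$ is non-solvable and residually periodic, then it is unimodular.*

*Proof.* Consider a periodic quotient $\bar G$. By (1) and (2), the elements $\bar z$ and $\bar t_e^{-1}\bar z\bar t_e$ lie in the finite cyclic group $\langle\bar a_w\rangle$. They have the same order, so they generate the same subgroup. Each $a_v$ commutes with $z$, so $\langle\bar z\rangle$ is normal in $\bar G$. A cyclic group has abelian automorphism group, so $\bar G'$ centralizes $\bar z$.

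Since $G$ is residually periodic, $G'$ centralizes $z$, and hence every conjugate of $z$. Apply Lemma 1 with any $1\ne h\in G''\le F$. It shows that $\langle z\rangle$ is normal. Thus $g^{-1}zg=z^{\pm1}$ for all $g\in G$. ∎

**Lemma 3.** *Let $A$ and $B$ be the stabilizers of adjacent vertices of $T$. If $x\in A\setminus B$ and $y\in B\setminus A$, then $1\ne[x,y]\in F$.*

*Consequently, suppose that neither label of some edge is $\pm1$, and that a prime $p$ divides one of them. Then there is an element $1\ne c_p\in F$ that dies in every periodic group with no element of order $p$.*

*Proof.* Call the two vertices $\alpha$ and $\beta$. The commutator lies in $F$ because $x$ and $y$ are elliptic. If it were trivial, $x$ would fix both $\alpha$ and $y\alpha$. These are distinct neighbours of $\beta$, so $x$ would fix $\beta$, a contradiction.

For the consequence, lift the edge to $T$ and name its ends so that $p$ divides $[A:A\cap B]$. Choose $x\in A\setminus B$ with $x^p\in B$, and choose $y\in B\setminus A$. Since $B$ is abelian, (R) applies to $c_p=[x,y]$. ∎

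### 3.3. The three implications

**(a) ⇒ (c).** By Lemma 2, $G$ is unimodular. If a prime $p$ divides a label, then $(*)$ and Lemma 3 provide $c_p\neq1$. This element survives in some $\rho$-group, so $p\in\rho$.

If $-1\in\Delta(G)$, then some $\delta_e$ equals $-1$, and $t_e$ inverts $z$ by (2). So $t_e^2$ commutes with $z$ while $t_e$ does not. By (R), $2\in\rho$.

**(c) ⇒ (b).** Each $\delta_e$ is $\pm1$, so $\langle z\rangle$ is normal by (1) and (2). It meets $F$ trivially, so $F\langle z\rangle=F\times\langle z\rangle$. By (F4), this group is residually a finite $p$-group for any $p\in\rho$.

The matrices in $\varphi(G)$ have integer entries, so $\varphi(G)\le\mathbb Z\rtimes\Delta(G)$. Since $\varphi(z)=U(L^3)$, the quotient $G/F\langle z\rangle$ embeds in $(\mathbb Z/L^3)\rtimes\Delta(G)$. By (c), this is a finite solvable $\rho$-group. Now apply (F5) to the root class of finite solvable $\rho$-groups.

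**(b) ⇒ (a)** is trivial. ∎

This completes the proof of the main theorem. The remaining sections recover the other results of [S].

## 4. Residual nilpotence

From here on we also use two classical facts.

**(F6)** A finitely generated nilpotent group is residually of prime-power order. If it is torsion-free, it is residually a finite $p$-group for every $p$ [G, Theorem 2.1], and it is an iterated extension of infinite cyclic groups.

**(F7)** (Magnus.) Free groups are residually finitely generated torsion-free nilpotent groups.

**Theorem B** ([S, Theorem 5]). *Let $G$ be non-solvable and $\Gamma$ reduced. The following are equivalent.*

- (a) *$G$ is residually nilpotent.*
- (b) *$G$ is residually a finite nilpotent $\{2,p\}$-group for some prime $p$.*
- (c) *$G$ is unimodular and all labels are $p$-numbers for some prime $p$. Moreover, if $p\ne2$, every elliptic element conjugate to its inverse generates a normal subgroup.*

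*If these conditions hold and $\Delta(G)=1$, then $G$ is residually a finite $p$-group.*

In (c), Sokolov writes "belongs to the largest cyclic normal subgroup". This is equivalent to generating a normal subgroup.

*Proof.* The implication (b) ⇒ (a) is trivial.

**(a) ⇒ (c).** By (F6), an element that dies in every group of prime-power order is trivial. In particular $G$ is unimodular, by Lemma 2. So $(*)$ and Lemma 3 provide $c_p$ for each prime $p\mid L$.

Suppose that distinct primes $p,q$ divide $L$. In each group of prime-power order, at least one of $c_p,c_q$ dies. Hence $[c_p,c_q]=1$. As $F$ is free, $c_p$ and $c_q$ have a common non-trivial power. That power dies in every group of prime-power order, a contradiction. Thus $L$ is a power of a single prime $p$, where we take $p=2$ if $L=1$.

Suppose $p\ne2$, and let $y$ be elliptic with $g^{-1}yg=y^{-1}$. Then $g^2$ commutes with $y$. By (R), $y^2$ dies in every group of odd order, and hence so does $y$. On the other hand, $c_p$ dies in every $2$-group. So all conjugates of $y$ commute with $c_p$, and $\langle y\rangle$ is normal by Lemma 1.

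**(c) ⇒ (b).** If $p=2$ or $\Delta(G)=1$, apply Theorem A with $\rho=\{p\}$. This also proves the last assertion. Assume now that $p\neq 2$, and let $K$ be the kernel of the action on $T$.

*An elliptic element $x$ with $\langle x\rangle$ normal lies in $K$.* Otherwise $x$ fixes some vertex and moves one of its neighbours. Then $(*)$ and Lemma 3 give $y$ with $1\ne[x,y]\in F\cap\langle x\rangle$, which is impossible.

In particular $z\in K$, so $\mu_v=[\langle a_v\rangle:K]$ is a power of $p$ by (1). When $\mu_v>1$, put $x_v=a_v^{\mu_v/p}$. This element is not in $K$, so by (c) it is not conjugate to its inverse.

Choose one class from each pair of distinct, mutually inverse conjugacy classes of $G$. Replace $a_v$ by $a_v^{-1}$ where necessary, adjusting the signs of the labels, so that each $x_v$ lies in a chosen class. Now no $x_v$ is conjugate to any $x_w^{-1}$.

We claim that

$$\chi(a_v)=1/\mu_v,\qquad\chi(t_e)=0$$

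defines a homomorphism $\chi\colon G\to\mathbb Q/\mathbb Z$. Consider a relation $t_e^{-1}a_v^mt_e=a_w^n$. The normal subgroup $K$ has the same index $d$ in the conjugate groups $\langle a_v^m\rangle$ and $\langle a_w^n\rangle$. So $\mu_v=|m|d$ and $\mu_w=|n|d$, and the two sides of the relation map to $\operatorname{sgn}(m)/d$ and $\operatorname{sgn}(n)/d$.

If $d=1$, both values are zero in $\mathbb Q/\mathbb Z$. If $d>1$, raise the relation to the power $d/p$. This shows that $x_v^{\operatorname{sgn}m}$ is conjugate to $x_w^{\operatorname{sgn}n}$, so the signs agree. The claim follows.

The image of $\chi$ is a finite $p$-group, and $\ker\chi$ meets each vertex stabilizer exactly in $K$. By (F2), $(\ker\chi)/K$ is free. By (F4) and (F5), $G/K$ is residually a finite $p$-group.

The group $G/F$ embeds in $\mathbb Z\rtimes\{\pm1\}$, which is residually a finite $2$-group. Since $K\cap F=1$, the group $G$ embeds in $G/K\times G/F$. This proves (b). ∎

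## 5. Torsion-free classes

**Theorem C** ([S, Theorem 4]). *Let $\mathcal C$ be a root class containing a non-periodic group.*

1. *The groups $\mathbb Z$ and $\mathrm{BS}(1,\pm1)$ are torsion-free $\mathcal C$-groups.*
2. *Let $G$ be a GBS group, and let $Q$ be the additive group of the subring of $\mathbb Q$ generated by $\Delta(G)$. If $Q\in\mathcal C$, then $G$ is residually a torsion-free $\mathcal C$-group. This applies whenever $G$ is unimodular or $\mathcal C$ is closed under quotients.*

*Proof.* The torsion-free members of $\mathcal C$ form a root class $\mathcal C_0$ containing $\mathbb Z$. This gives part 1. By (F6) and (F7), free groups are residually $\mathcal C_0$.

Let $H$ be the kernel of the map $G\to\mathbb Z^r$ recording the exponent sums of the letters $t_e$ with $e\notin\Gamma_0$. Then $\Delta(H)=1$. All entries of the matrices in $\varphi(G)$ lie in $Q$, so $\varphi(H)\le U(Q)\cong Q$. Therefore $G/(H\cap F)$ is an extension of a subgroup of $Q$ by $\mathbb Z^r$, and belongs to $\mathcal C_0$. Since $H\cap F$ is free, (F5) applies.

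Finally, $Q=\mathbb Z$ if $G$ is unimodular. In general, $Q$ is a quotient of a free abelian group of countable rank, which embeds in $\mathbb Z^{\mathbb Z}\in\mathcal C$. ∎

**Theorem D** ([S, Theorem 6]). *For a non-cyclic GBS group $G$, the following are equivalent.*

- (a) *$G$ is residually torsion-free nilpotent.*
- (b) *$G$ is residually free.*
- (c) *$G$ is the direct product of a free group and $\mathbb Z$.*

*Proof.* Clearly (c) implies (b), and (b) implies (a) by (F7).

Assume (a), and take $\Gamma$ reduced. By (F6), $G$ is residually a finite $q$-group for every prime $q$. So no element $c_p$ as in Lemma 3 can exist, and every edge has a label $\pm1$. Hence $\Gamma$ has a single vertex, with generator $a$. Each relation can be written as $t^{-1}at=a^n$, with $t=t_e^{\pm1}$.

Such a relation puts $a^{(n-1)^j}$ in the $(j+1)$-st term of the lower central series, for every $j\geq 1$. Since $a$ survives in a torsion-free nilpotent quotient, $n=1$. So the relations say exactly that $a$ commutes with each $t_e$, which gives (c). ∎

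## 6. Two complements

**The solvable case.** The solvable GBS groups, which Theorem A excludes, are $\mathbb Z$ and the groups $\mathrm{BS}(1,n)=\langle a,t\mid t^{-1}at=a^n\rangle$ (see [S, §1]). For these, Sokolov quotes Tumanova's criterion. In our terms it says that conditions (a) and (b) of Theorem A, for $\mathrm{BS}(1,n)$, are each equivalent to the following: *some $p\in\rho$ does not divide $n$, and the order $d$ of $n$ modulo $p$ is a $\rho$-number.*

Here is a proof. Suppose $a$ survives in a $\rho$-group, and take a subgroup of prime order $p$ in $\langle\bar a\rangle$. Conjugation by $\bar t$ acts on it as the $n$-th power map. So $p\nmid n$, and $d$ divides the order of $\bar t$.

Conversely, given such a prime $p$, we have $n^{dp^j}\equiv1\pmod{p^j}$ for all $j\ge1$. So $\mathrm{BS}(1,n)=\mathbb Z[1/n]\rtimes\mathbb Z$ maps onto the finite solvable $\rho$-groups $(\mathbb Z/p^j)\rtimes(\mathbb Z/dp^j)$. These maps separate its elements.

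**Testing Theorem B.** Let $G$ and $\Gamma$ be as in Theorem B, with $G$ unimodular and $L$ a power of an odd prime $p$. For $e\colon v\to w$, put $d_e=|k_v/m_e|=|k_w/n_e|$. Let $d_0$ be the least of these powers of $p$.

The calculation giving (2) shows that $a_v^{k_v/d_0}$ is independent of $v$ and generates a normal subgroup. This subgroup lies in $K$ and is an edge stabilizer, so it equals $K$. Thus the edges with $d>1$ in §4 are exactly those with $d_e>d_0$.

The proof in §4 therefore shows that $G$ is residually nilpotent if and only if inverting some of the $a_v$ makes $m_en_e>0$ on all these edges. Equivalently, every cycle formed by edges with $d_e>d_0$ contains an even number of edges with $m_en_e<0$. This recovers the test of [S, §6].

## References

[D] F. A. Dudkin, *$\mathcal F_\pi$-residuality of generalized Baumslag–Solitar groups*, Arch. Math. 114 (2020).

[G] K. W. Gruenberg, *Residual properties of infinite soluble groups*, Proc. London Math. Soc. (3) 7 (1957), 29–62.

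[K] P. H. Kropholler, *Baumslag–Solitar groups and some other groups of cohomological dimension two*, Comment. Math. Helv. 65 (1990), 547–558.

[L] G. Levitt, *Quotients and subgroups of Baumslag–Solitar groups*, J. Group Theory 18 (2015), 1–43; arXiv:1308.5122.

[LS] J. Lopez de Gamiz Zearra and S. Shepherd, *Separability properties of higher-rank GBS groups*, arXiv:2309.14527.

[M] S. Meskin, *Nonresidually finite one-relator groups*, Trans. Amer. Math. Soc. 164 (1972), 105–114.

[S] E. V. Sokolov, *Certain residual properties of generalized Baumslag–Solitar groups*, J. Algebra 582 (2021); arXiv:2011.00166. Numbering follows the arXiv text.

[Se] J.-P. Serre, *Trees*, Springer, 1980.

[T] E. A. Tumanova, *The root class residuality of Baumslag–Solitar groups*, Siberian Math. J. 58 (2017).

[W] H.-Y. Wang, *Linearity of fundamental groups of graphs of virtually cyclic groups*, arXiv:2507.17570.
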